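\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\underline{\operatorname{dc}}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}

\title{Determinant boundaries and gaps that persist\\to exponential order of approximation}
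\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sheshadri recently found components of the boundary of the determinant
orbit on which border determinantal complexity is $n$ and exact
determinantal complexity is at least $2n-1$. For those forms the gap
closes as soon as approximations of order four are permitted.

We prove a quadratic gap that stays open for exponentially many orders.
Let $\dc_h(f)$ be the least size of an affine matrix over $\C[t]$ with
determinant $t^h(f+O(t))$. Thus $\dc_0$ is exact complexity, and the
minimum over $h$ is border complexity. For every $n$ and every integer
$1\le e\le2^{n/200-1}$, we give an explicit form $f$ of degree $n$ with
\[
 \dc_e(f)=n,\qquad \dc_{e-1}(f)>n^2/3.
\]
The lower bound also holds at the general point of a boundary
component through $f$.

The proof is a dichotomy for arbitrary approximating matrices. Either
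they have corank at most one on every fixed ball, and a topological
argument forces quadratic size, or their cokernels deform a module
determined by $f$. In the second case the order is at least the
multiplicity of a complete intersection, which repeated squaring makes
exponential. We do not obtain a superquadratic gap.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Every complex polynomial $f$ is the determinant of a matrix of
affine-linear forms~\cite{Val79}. The least possible size is its
\emph{determinantal complexity} $\dc(f)$. Geometric complexity
theory~\cite{MS01} works instead with the \emph{border determinantal
complexity} $\bdc(f)$, the least $m$ for which $f$ is a limit of such
determinants of size $m$. Write $\Orb_n=\GL_{n^2}\cdot\det_n$.
The nonzero forms in $\overline{\Orb_n}$ have border complexity $n$,
so a gap between the two measures is sought on the \emph{determinant
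boundary} $\overline{\Orb_n}\setminus\Orb_n$. A form is
\emph{concise} if its first partial derivatives are linearly
independent.

The two measures are the ends of a scale. An \emph{approximation of
$f$ of size $m$ and order $h$} is an $m\times m$ matrix $M$, with
entries affine-linear in the variables of $f$ and coefficients in
$\C[t]$, such that
\begin{equation}\label{eq:approximation}
 \det M=t^h(f+tg)
\end{equation}
for some polynomial $g$. Let $\dc_h(f)$ be the least size of an
approximation of order $h$. Then
\[
 \dc(f)=\dc_0(f)\ge\dc_1(f)\ge\dc_2(f)\ge\cdots,
 \qquad \min_h\dc_h(f)=\bdc(f).
\]
The last equality is the usual description of a closure by formal
curves; see~\cite[Section~9.4]{BLMW}.

Landsberg, Manivel, and Ressayre~\cite{LMR} gave boundary components
with $\dc>\bdc$. Sheshadri~\cite[Theorem~1.1]{She26} constructed, for
each $n\ge10$, a concise form $f_n$ whose orbit closure is a boundary
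component and for which $\dc(f_n)\ge2n-1$. He asked whether the gap can
be superlinear. The recent superlinear bounds for power
sums~\cite{She26power,KV26} and the cubic bound for the
permanent~\cite{OAI26} do not separate the two measures, since bounds
of the same order hold for border complexity.

The forms $f_n$ satisfy $\dc_4(f_n)=n$. Their gap therefore lies in the
first few steps of the scale, where interpolation in $t$ converts
approximations into exact representations at polynomial cost.
Interpolation loses this efficiency when the order is superpolynomial.
For this reason B\"urgisser, Landsberg, Manivel, and
Weyman~\cite[Question~9.4.2]{BLMW} asked whether polynomial order
suffices to reach all of $\overline{\Orb_n}$. The general upper bounds
on the order, for tensors and for circuits, are
exponential~\cite{LL89,Bur04}. Polynomial bounds are known for special
classes of tensors~\cite{GKO26}.

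This raises the question of where on the scale a large gap can occur.
An exact lower bound says nothing about order one. A lower bound on
the order at the optimal size leaves open that a few more rows make
the order small. We bound size and order simultaneously.

\subsection{Our contributions}

The main theorem places a quadratic drop in size at any prescribed
step of the scale, up to an exponential.

\begin{theorem}\label{thm:main}
Let $e\ge1$ and $n\ge200\log_2(2e)$ be integers. There is an explicit
form $f_{n,e}$ of degree $n$ in $n^2$ variables such that
\[
 \bdc(f_{n,e})=\dc_e(f_{n,e})=n,
 \qquad
 \dc_{e-1}(f_{n,e})>\tfrac12\bigl(n-31\log_2(2e)\bigr)^2>\tfrac13n^2.
\]
\end{theorem}

Since $\dc\ge\dc_{e-1}$, each of these forms answers the question
in~\cite{She26}. When $e=2^{o(n)}$, the lower bound is
$(\frac12-o(1))n^2$. When $e=\lfloor2^{n/200-1}\rfloor$, it shows that
the answer to~\cite[Question~9.4.2]{BLMW} is negative even if the
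approximating determinant may be enlarged to size $n^2/3$ and given
affine entries.

The lower bound holds along an entire boundary component.

\begin{theorem}\label{thm:component}
The form $f_{n,e}$ lies on an irreducible component of the determinant
boundary whose general point $F$ is concise and satisfies
\[
 \bdc(F)=n,\qquad \dc_{e-1}(F)>\tfrac12\bigl(n-31\log_2(2e)\bigr)^2.
\]
For $e=1$ a smaller construction gives, for every $n\ge10$, a component
whose general point is concise and has $\dc(F)>\frac12(n-4)^2$.
\end{theorem}

The last bound gives $19=2n-1$ at $n=10$ and exceeds $2n-1$ for all
larger $n$. In contrast to~\cite{She26}, we do not assert that our
components are closures of single orbits.

The same method also gives a bound valid at all orders. It shows that
removing one linear factor from a determinant can raise border
complexity quadratically.

\begin{theorem}\label{thm:factor}
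For every $n\ge10$ there is an explicit form $g_n$ of degree $n-1$ such
that, for one of its variables $x_1$,
\[
 \dc(x_1g_n)=n,\qquad \bdc(g_n)>\tfrac12(n-4)^2.
\]
\end{theorem}

Two ideas are taken from~\cite{She26}. We pad a singular matrix space
and extract a leading coefficient, and we use the fact that only three
rank-one modules are candidates for the cokernel. The arguments there
exclude two of the modules by depth and treat the third by counting
degrees. Both steps require an exact representation.
Theorems~\ref{thm:kernel} and~\ref{thm:lifting} replace them with
statements about approximations of arbitrary order.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the argument on the smallest
example, and Section~\ref{sec:construction} defines the forms.
Section~\ref{sec:kernel} contains the topological bound.
Section~\ref{sec:cokernels} determines the cokernel of every small
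approximation. Theorems~\ref{thm:main} and~\ref{thm:factor} are deduced
in Section~\ref{sec:order}, and Theorem~\ref{thm:component} in
Section~\ref{sec:components}. Section~\ref{sec:questions} lists what
remains open.

\section{Proof overview}\label{sec:overview}

Let $x=(x_1,\ldots,x_5)^T$. Let $A(x)$ be the $n\times5$ matrix whose
nonzero rows are the ten Koszul relations among the $x_i$. For matrices
of variables $S$ and $U$ with $5$ and $n-5$ columns, put
\[
 M_t=[\,A+tS\mid U\,],\qquad f=[t]\det M_t.
\]
Here $[t^j]$ extracts the coefficient of $t^j$. Appending the column
$Sx$ gives the relation
\begin{equation}\label{eq:overview}
 [\,M_t\mid Sx\,]\,(x_1,\ldots,x_5,0,\ldots,0,-t)^T=0.
\end{equation}
For $t\ne0$ the new column is redundant. At $t=0$ we obtain an
$n\times(n+1)$ matrix $B$ with kernel vector $v=(x,0)$. The module
$C=\coker B$ is the limit of the cokernels of the $M_t$.

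Now take any approximation $M$ of $f$, of size $m$ and order $h$. Its
cokernels also have a limit. We show that, after transposing $M$ if
necessary, this limit is either locally free or locally isomorphic
to $C$.

In the first case, $M$ has corank at most one on any fixed ball once
$t$ is small and nonzero. Sending a zero of $\det M$ to its kernel line
gives a map to $\PP^{m-1}$ with convex fibers. The zero set thus has no
homology above degree $2m-2$. But $f$ looks locally like a generic
determinant of size $q=n-4$, and the unitary group produces homology in
degree $q^2-1$. Hence $m>q^2/2$.

In the second case the relation $Bv=0$ lifts to a relation
$\widetilde B\widetilde v=0$ depending on $t$, and
\[
 t^h\in(\text{entries of }\widetilde v).
\]
Since $v$ has a zero, this excludes $h=0$. It allows $h=1$, as
\eqref{eq:overview} shows.

To exclude all $h<e$, we arrange that the entries of $v$ reduce, on a
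suitable surface, to the pair $yz,\ z^e$. The lift $(yz-t,\ z^e)$
contains $t^e$, and no lift contains a smaller power. The identity
\[
 (yz)^{2^s}-t^{2^s}=(yz-t)\prod_{j<s}\bigl((yz)^{2^j}+t^{2^j}\bigr)
\]
indicates why this pair can be encoded with $O(\log e)$ rows and
columns. Repeated powering of this kind is familiar from the
Masser--Philippon examples for the effective
Nullstellensatz~\cite{Bro87}.

\section{Two families of boundary forms}\label{sec:construction}

\subsection{Seeds and padding}

Let $\xi$ be a list of $d$ variables that includes $x_1,\ldots,x_5$.
A \emph{seed of order $e\ge1$} consists of a vector $u_t$ of $r$ forms
in $\xi$ of a common degree $\delta\ge1$ and a matrix $A_t$ of linear
forms in $\xi$ with $r$ columns. Both have coefficients in $\C[t]$, and
we require the following.
\begin{enumerate}
\item[(S1)] $A_tu_t=t^e\omega_t$ for a polynomial vector $\omega_t$.
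\item[(S2)] Wherever $(x_1,\ldots,x_5)\ne0$, we have $u_0\ne0$ and
$\rank A_0=r-1$.
\item[(S3)] The linear map $\xi\mapsto A_0(\xi)$ is injective.
\end{enumerate}
Let $n>r$ be at least the number of rows, and add zero rows until there
are $n$. Let $S$ range over a complement to $A_0(\C^d)$ in
$\Mat_{n,r}$, and let $U$ range over $\Mat_{n,n-r}$. Then $(\xi,S,U)$
is a list of $n^2$ variables. Put
\[
 M_t=[\,A_t+t^eS\mid U\,],\qquad w_t=\omega_t+Su_t,
\]
and let $\widehat u_t$ be $u_t$ followed by $n-r$ zeros. From
$M_t\widehat u_t=t^ew_t$ we get
$\det(M_t)\widehat u_t=t^e\adj(M_t)w_t$. As $u_0\ne0$, the determinant
is divisible by $t^e$. The \emph{form of the seed} is
$f=[t^e]\det M_t$. It satisfies
\begin{equation}\label{eq:seed}
 f\in\overline{\Orb_n},\qquad \dc_e(f)\le n,\qquad
 M_0\widehat u_0=0,\qquad \adj(M_0)w_0=f\widehat u_0.
\end{equation}
Proposition~\ref{prop:seeds} will show in particular that $f\ne0$.

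The \emph{five-variable seed} is the pair $u=x$, $A=A(x)$ from
Section~\ref{sec:overview}. It has $r=5$, $e=1$, $\omega=0$, and ten
rows.

\subsection{Seeds from addition chains}\label{subsec:chain}

Fix $e\ge1$. Its binary expansion gives a chain
\[
 1=e_0<e_1<\cdots<e_s=e,\qquad e_j=e_{j-1}+e_i,\qquad s\le2\log_2e,
\]
where $i=i(j)$ is either $0$ or $j-1$. Take the variables
$x_0,\ldots,x_5$, $y_0,\ldots,y_s$, $z_0,\ldots,z_s$.
The entries of $u_t$ are the following quadrics:
\begin{align*}
 a_j&=x_0y_j-y_{j-1}y_i,\qquad b_j=x_0z_j-z_{j-1}z_i
   &&(1\le j\le s),\\
 c_j'&=y_jz_{j-1}-t^{e_{j-1}}x_0y_i &&(1\le j\le s),\\
 c_j&=y_jz_j-t^{e_j}x_0^2 &&(0\le j\le s),
\end{align*}
the monomial $x_0z_s$, and the $10s+30$ monomials $x_k\ell$ with
$1\le k\le5$ and $\ell$ a variable. Thus $r=14s+32$.

We describe a row of $A_t$ as a combination of symbols $[Q]$, one for
each entry $Q$ of $u_t$. There are three types of rows.
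\begin{enumerate}
\item[I.] For $1\le k\le5$ and each entry $Q\ne x_k^2$, write
$Q=\sum_\ell\lambda_\ell\,\ell$ with linear forms $\lambda_\ell$, and
take $x_k[Q]-\sum_\ell\lambda_\ell[x_k\ell]$. When $Q=x_k\ell'$, choose
the expression that gives $x_k[x_k\ell']-\ell'[x_k^2]$.
\item[II.] For each monomial $x_k\ell$ with $1\le k\le5$ and
$\ell\ne x_0$, fix one such factorization and take
$x_0[x_k\ell]-\ell[x_kx_0]$.
\item[III.] For $1\le j\le s$, take
\[
 x_0[c_j']-z_{j-1}[a_j]-y_i[c_{j-1}],\qquad
 x_0[c_j]-y_j[b_j]-z_i[c_j']-t^{e_{j-1}}x_0[c_i].
\]
Add the final row $y_s[x_0z_s]-x_0[c_s]$.
\end{enumerate}
Substituting $Q$ for $[Q]$ gives $t^ex_0^3$ in the final row and zero
in every other row. This proves (S1). If $x_k\ne0$, the rows of type~I
determine a kernel vector from its coordinate $[x_k^2]$: first the
coordinates $[x_k\ell]$, and then all others. This proves (S2). Every
variable occurs, up to sign, as an entry of $A_0$, which gives (S3).

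The number of rows is
\[
 5(r-1)+(10s+25)+(2s+1)=82s+181\le200\log_2(2e).
\]
For $n\ge200\log_2(2e)$, we define $f_{n,e}$ to be the form of this
seed. We record that
\begin{equation}\label{eq:q}
 n-r+1=n-14s-31\ge n-31\log_2(2e)\ge0.845\,n.
\end{equation}

\section{A lower bound from kernel lines}\label{sec:kernel}

The points at which an affine matrix kills a given vector form an
affine space. This observation underlies the bounds of Mignon and
Ressayre~\cite{MR04} and of Ju~\cite{Ju26}. When the corank never
exceeds one, these spaces are the fibers of a continuous map, and we
can compare homology.

\begin{theorem}\label{thm:kernel}
Let $q\ge2$, and let $\mathbb B$ be a closed ball about the origin in
$\C^{q^2}$. Let $Y$ be a $q\times q$ matrix whose entries are
holomorphic coordinates on a neighborhood of $\mathbb B$ and vanish at
the origin. Suppose $M_1,M_2,\ldots$ are $m\times m$ affine matrices of
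corank at most one throughout $\mathbb B$, and $\det M_j\to\det Y$
uniformly on $\mathbb B$. Then $m>q^2/2$.
\end{theorem}

\begin{proof}
We use complex coefficients. Choose $\rho>0$ so small that the cycle
$\sigma=\{Y\in\rho\,\mathrm U(q)\}$ lies in the interior
$\mathbb B^\circ$. The form $dY/(\det Y)^q$ is an invariant holomorphic
volume form on $\GL_q$, so its integral over $\sigma$ is nonzero. For
large $j$, the polynomial $F=\det M_j$ therefore has no zero on
$\sigma$ and satisfies $\int_\sigma dY/F^q\ne0$.

Fix such a matrix $M=M_j$. These two properties and the corank
condition survive the addition of a small constant matrix. By Sard's
theorem we may thus assume that $x\mapsto M(x)$ is transverse to the
manifold of corank-one matrices. Then $V=\{F=0\}\cap\mathbb B^\circ$ is
a smooth hypersurface. The form $dY/F^q$ is holomorphic of top degree
on its complement, hence closed, and it has a nonzero period. The Gysin
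sequence gives
\begin{equation}\label{eq:gysin}
 H^{q^2-1}(V)\simeq H^{q^2}(\mathbb B^\circ\setminus V)\ne0.
\end{equation}

Let $\mathbb B'\subset\mathbb B^\circ$ be a closed ball. The map
\[
 V\cap\mathbb B'\longrightarrow\PP^{m-1},\qquad x\longmapsto\ker M(x),
\]
is continuous. Its fiber over $[z]$ is the convex set
$\{x\in\mathbb B':M(x)z=0\}$. By the Vietoris--Begle
theorem~\cite[Section~6.9]{Spa}, a continuous surjection of compact
Hausdorff spaces with acyclic fibers is an isomorphism on \v Cech
cohomology. Here the source and image are compact semialgebraic sets,
so the same holds for singular cohomology. The image has real
dimension at most $2m-2$. Thus $H_i(V\cap\mathbb B')=0$ for $i>2m-2$.
Every cycle in $V$ lies in some $\mathbb B'$, so $H_i(V)=0$ in the same
range. Comparison with~\eqref{eq:gysin} gives $q^2-1\le2m-2$.
\end{proof}

\section{Cokernels of approximating determinants}\label{sec:cokernels}

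\subsection{Preliminaries on rank-one modules}

We use depth, local duality, and reflexive modules as in~\cite{BH}.
We abbreviate maximal Cohen--Macaulay to MCM and write $D^*$ for the
dual of $D$. Two further classical results are needed.
\begin{enumerate}
\item[(G)] On the punctured spectrum of a local complete intersection
of dimension at least four, every line bundle is
trivial~\cite[XI.3.13]{SGA2}. By induction on height, a rank-one
reflexive module over a normal hypersurface ring is therefore locally
free if it is free at all primes of height at most three.
\item[(N)] Let $G$ be a regular local ring containing $\C$, and let the
entries of a $2\times2$ matrix $Y$ be a regular system of parameters.
The node $G/(\det Y)$ has exactly three rank-one MCM modules up to
isomorphism: the free module and the mutually dual modules $\coker Y$
and $\coker Y^T$. This follows from~\cite{Kno87}, since isomorphism can
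be tested after completing and extending the residue field.
\end{enumerate}

\subsection{Admissible presentations}

Let $T$ be the polynomial ring of $\C^N$. Let $B$ be an $n\times(n+1)$
matrix over $T$, each column of which is homogeneous of positive
degree. Suppose that its vector of signed maximal minors factors as
$fv$, with $f$ a form and $v\in T^{n+1}$. Our sign convention is that
this vector is $(\adj(P)w,-\det P)$ when $B=[P\mid w]$. Put
$C=\coker B$, and write $B_j$ for $B$ with column $j$ deleted.

Call a point $p\in\C^N$ \emph{good} if there is an index $j$ with
$v_j(p)\ne0$ for which the derivative of $B_j$ induces a surjection
\[
 \C^N\longrightarrow\Hom\bigl(\ker B_j(p),\coker B_j(p)\bigr).
\]
Let $c=\dim\coker B(p)$ be the \emph{corank} at $p$. Near a good point,
a Schur complement of $B_j$ is a $c\times c$ matrix $Y$ whose entries
vanish at $p$ and have independent differentials, and
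\begin{equation}\label{eq:local}
 C\simeq\coker Y,\qquad f=(\text{unit})\cdot\det Y.
\end{equation}
Since $Y$ remains a submersion for nearby data, goodness is a
Zariski-open condition on $(p,B,v)$. The points that are not good form
a closed cone $\Sigma$.

We call $(B,v,f)$ \emph{admissible of level $q\ge2$} if
\begin{enumerate}
\item[(A1)] $\Sigma$ has codimension at least five;
\item[(A2)] the set $Z$ of good points of corank at least two is
irreducible;
\item[(A3)] some good point has corank $q$.
\end{enumerate}

\begin{proposition}\label{prop:seeds}
For every seed, the matrix $B=[M_0\mid w_0]$, the vector
$v=(\widehat u_0,0)$, and the form $f$ are admissible of level
$q=n-r+1$.
\end{proposition}

\begin{proof}
The factorization of the minors follows from~\eqref{eq:seed}. Fix $\xi$
with $(x_1,\ldots,x_5)\ne0$, and choose $j$ with $u_{0,j}(\xi)\ne0$.
By (S2), the other $r-1$ columns of $A_0(\xi)$ are a basis of its image.
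Eliminating them reduces $B_j$ to the $q$ columns $[U\mid w_0]$, viewed
in the $q$-dimensional space $\coker A_0(\xi)$.

We claim that this $q\times q$ matrix is a surjective affine function
of $(S,U)$. Only the column $w_0=\omega_0+Su_0$ needs checking. The map
$S\mapsto Su_0(\xi)$ is surjective on $\Mat_{n,r}$. Differentiating
$A_0u_0=0$ shows that it sends $A_0(\C^d)$ into $\im A_0(\xi)$. It is
therefore surjective from the chosen complement onto the cokernel.

Hence every point with $(x_1,\ldots,x_5)\ne0$ is good, and corank $q$
occurs. Over this irreducible set of values of $\xi$, the set $Z$ is a
locally trivial bundle with fiber an affine space times the variety of
$q\times q$ matrices of rank at most $q-2$. This part of $Z$ is
irreducible. It is dense in $Z$, which has pure codimension four
by~\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:module}
Let $(B,v,f)$ be admissible, and put $R_0=T/(f)$.
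\begin{enumerate}
\item[(a)] The ring $R_0$ is a normal domain. Its only singular prime
of height at most three is the generic point $\eta$ of $Z$, where it is
a node.
\item[(b)] The sequence
$0\to T\xrightarrow{v}T^{n+1}\xrightarrow{B}T^n\to C\to0$ is exact.
The module $C$ is reflexive of rank one over $R_0$ and is a nonfree MCM
module at $\eta$. Its depth is at least three at every prime of $R_0$
of height at least three.
\item[(c)] If a rank-one reflexive $R_0$-module $D$ is MCM at $\eta$,
then one of $R_0,C,C^*$ is isomorphic to $D$ at every prime.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:local}, the singular locus of $R_0$ outside $\Sigma$ is
$Z$. Thus $R_0$ is normal by Serre's criterion. Its spectrum is a cone,
hence connected, which proves (a).

The common zeros of the entries of $v$ lie in $\Sigma$, so the entries
have no common factor. Hence $v$ generates the rank-one kernel of $B$,
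and $\pd_TC\le2$. The associated primes of $C$ therefore have height at
most two in $T$ and lie outside $\Sigma$. Now~\eqref{eq:local} shows
that $fC=0$, and that $C$ is MCM of rank one outside $\Sigma$. At a
prime in $\Sigma$, the Auslander--Buchsbaum formula gives depth at
least $5-2=3$. Thus $C$ is torsion-free and $S_2$, hence reflexive.
This proves (b).

For (c), use (N) to choose $D'\in\{R_0,C,C^*\}$ isomorphic to $D$ at
$\eta$. The module $\Hom(D',D)$ is free at all primes of height at most
three, so it is locally free by (G). Thus $D$ and $D'$ have the same
divisor class in every local ring.
\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{thm:lifting}
Let $(B,v,f)$ be admissible of level $q$, and suppose
$\dc_h(f)\le q^2/2$. For $p\in\C^N$, let $\Lambda_p$ be the local ring
of $T[t]$ at the point $(p,0)$. Then there are a matrix
$\widetilde B$ and a vector $\widetilde v$ over $\Lambda_p$ with
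\[
 \widetilde B\equiv B,\quad\widetilde v\equiv v\pmod t,\qquad
 \widetilde B\widetilde v=0,\qquad
 t^h\in(\widetilde v_1,\ldots,\widetilde v_{n+1}).
\]
In particular, if $v$ has a zero, then $\dc(f)>q^2/2$.
\end{theorem}

\begin{proof}
Let $M$ have size $m\le q^2/2$ and determinant $t^hF$, where
$F=f+tg$. Let $\Lambda$ be the localization of $T[t]$ at $1+tT[t]$, and
put $R=\Lambda/(F)$. The element $t$ is a nonzerodivisor in the
Jacobson radical of $R$, and $R/tR=R_0$ is a normal domain. Hence $R$
is a normal domain in which $t$ is prime. Define
\[
 K=\ker(M\colon R^m\to R^m),\qquad K_0=K/tK.
\]
As the kernel of a map of free modules, $K$ is reflexive.

\emph{Step 1: comparison with the cokernel.}
There are well-defined maps
\[
 K\longrightarrow\coker_\Lambda M,\quad z\longmapsto Mz/F,
 \qquad
 \coker_\Lambda M\longrightarrow K,\quad y\longmapsto\adj(M)y,
\]
where $z$ is lifted to $\Lambda^m$. Both composites are multiplication
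by $t^h$. Since $\coker_\Lambda M$ has projective dimension at most
one,
\begin{equation}\label{eq:annihilator}
 t^h\Ext^2_\Lambda(K,\Lambda)=0.
\end{equation}
Moreover $K\simeq\coker M$ wherever $t$ is invertible, so $K$ is MCM
there. It has rank one because $F$ divides $\det M$ exactly once.
As $K$ is $S_2$, the module $K_0$ is torsion-free. At a regular prime of
$R_0$, the ring $R$ is regular, so $K$ and $K_0$ are free of rank one.

\emph{Step 2: the class of $K_0$.}
Complete at the prime $(\eta,t)$. The completion of $\Lambda$ is
$\kappa[[t,Y]]$, where $\kappa$ is a field, $Y$ is a $2\times2$ matrix
of variables, and $f=\det Y$. By the Morse lemma with a parameter, a
change of $Y$ that is the identity modulo $t$ gives
\[
 F=\det Y-\epsilon(t),\qquad \epsilon\in t\kappa[[t]].
\]
If $\epsilon\ne0$, the four-dimensional ring $\widehat R$ is regular
away from its closed point, and $\widehat K$ is free by (G). If
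$\epsilon=0$, its only nonmaximal singular prime is generated by the
entries of $Y$. That prime does not contain $t$, so $\widehat K$ is MCM
there. By (N) it agrees there with one of $\widehat R$, $\coker Y$,
$\coker Y^T$. By (G) it is isomorphic to that module.

In both cases $K$ is MCM at $(\eta,t)$, so $K_0$ is MCM at $\eta$. Thus
$K_0=K_0^{**}$ at all primes of height at most three.
Lemma~\ref{lem:module}(c) shows that $K_0^{**}$ is locally isomorphic
to $R_0$, $C$, or $C^*$.

Replacing $M$ by $M^T$ replaces $K$ by $(\coker_RM)^*$. This agrees
with $K^*$ after inverting the prime element $t$. It therefore has the
same divisor class as $K^*$ and is isomorphic to it. On the regular
locus of $R_0$, dualizing commutes with reduction modulo $t$. So
transposition dualizes $K_0^{**}$, and we may assume that $K_0^{**}$ is
locally isomorphic to $R_0$ or to $C$.

\emph{Step 3: $K_0$ is reflexive.}
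We adapt Grothendieck's extension argument for line
bundles~\cite[XI.2.2]{SGA2}; see also~\cite[Theorem~4]{Kol}. Suppose
that $K_0^{**}/K_0\ne0$, and localize at a minimal prime $\p$ of its
support. This prime has height at least four in $R_0$, so $K_0^{**}$
has depth at least three by Lemma~\ref{lem:module}(b). Hence
\[
 H^1_\p(K_0)\simeq K_0^{**}/K_0\ne0,\qquad H^2_\p(K_0)=0.
\]
Since $K$ has depth at least two, we get an exact sequence
\[
 0\longrightarrow H^1_\p(K_0)\longrightarrow H^2_\p(K)
 \xrightarrow{\ t\ }H^2_\p(K)\longrightarrow0.
\]
Let $l=\dim\Lambda_\p\ge6$. At a nonmaximal prime $\mathfrak q$ of
$\Lambda_\p$, the condition $S_2$ gives
$\pd K_{\mathfrak q}\le\max(1,\operatorname{ht}\mathfrak q-2)\le l-3$.
So $\Ext^{l-2}(K,\Lambda_\p)$ has finite length, and by local duality
so does $H^2_\p(K)$. A surjective endomorphism of a module of finite
length is injective. This contradicts $H^1_\p(K_0)\ne0$.

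\emph{Step 4: exclusion of the free case.}
Suppose that $K_0$ is locally free. The module $K$ is a localization of
the kernel of $M$ on $(T[t]/F)^m$. The points at which this kernel
needs at least two generators form a closed subset of $\C^N\times\C$
that misses $t=0$. For $t\ne0$, the maps of Step~1 identify the kernel
with $\coker M$. Consequently, on any fixed compact subset of $\C^N$,
the matrix $M$ has corank at most one for all small $t\ne0$.

Choose a good point of corank $q$. Restrict to a $q^2$-dimensional
affine space through it on which the entries of the matrix $Y$
in~\eqref{eq:local} are local coordinates. Absorb the unit
in~\eqref{eq:local} into a row of $Y$, and divide a row of $M$ by $t^h$.
As $t\to0$, Theorem~\ref{thm:kernel} applies on a small ball and gives
$m>q^2/2$, a contradiction.

\emph{Step 5: lifting the resolution.}
Thus $K/tK\simeq C$ at $p$. Since $t$ is a nonzerodivisor on $K$,
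Nakayama's lemma lifts the resolution in Lemma~\ref{lem:module}(b), one
map at a time, to a resolution
\[
 0\longrightarrow\Lambda_p\xrightarrow{\ \widetilde v\ }\Lambda_p^{n+1}
 \xrightarrow{\ \widetilde B\ }\Lambda_p^n\longrightarrow K_p
 \longrightarrow0.
\]
Then $\Ext^2(K_p,\Lambda_p)=
\Lambda_p/(\widetilde v_1,\ldots,\widetilde v_{n+1})$, and
\eqref{eq:annihilator} gives the asserted membership. If $v(p)=0$, the
ideal is proper, so $h\ge1$.
\end{proof}

\section{The order bound}\label{sec:order}

\subsection{Two lemmas on lifted ideals}

\begin{lemma}\label{lem:generators}
Let $\widetilde B\widetilde v=0$ over a local ring. Suppose that the
columns of $\widetilde B$ outside an index set $I$ are independent over
the residue field. Then every entry of $\widetilde v$ lies in the ideal
generated by the entries indexed by $I$.
\end{lemma}

\begin{proof}
The columns outside $I$ form a matrix with a left inverse. Apply this
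inverse to $\widetilde B\widetilde v=0$.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Let $G$ be a regular local ring with regular system of parameters
$t,y,z$. If $\phi\equiv yz$ and $\psi\equiv z^e$ modulo $t$, and
$t^h\in(\phi,\psi)$, then $h\ge e$.
\end{lemma}

\begin{proof}
Put $H=G/(\phi,\psi)$. Since $t$ is nilpotent in $H$, its only minimal
prime is $\p=(t,z)$. Thus $H$ is a one-dimensional complete
intersection, and $y$ is a nonzerodivisor on it. As $y$ generates the
maximal ideal of $H/\p$, the associativity formula for multiplicities
gives
\[
 \operatorname{length}H_\p=\operatorname{length}H/(y)
 \ge\operatorname{length}H/(y,t)=e.
\]
In $H_\p$ the element $y$ is a unit, so $\phi=0$ makes $z$ a multiple
of $t$. Hence $t$ generates the maximal ideal of $H_\p$, and $t^h=0$
gives $\operatorname{length}H_\p\le h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main-proof}

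Take the seed of Section~\ref{subsec:chain} and its admissible triple
$(B,v,f)$, of level $q=n-r+1$. Since $f$ is a nonzero form of degree
$n$, \eqref{eq:seed} gives $\bdc(f)=\dc_e(f)=n$. By~\eqref{eq:q}, it
remains to show that $\dc_h(f)\le q^2/2$ implies $h\ge e$.

There are $12s+26\le r$ rows of types II and III. We can therefore
choose $U_0\in\Mat_{n,n-r}$ with independent columns and with zeros in
these rows. Let $\Pi$ be the affine space
\[
 x_0=1,\qquad S=0,\qquad U=U_0,
\]
and let $p\in\Pi$ be the point where all other variables vanish. Let
$I$ be the set of the $2s+7$ columns
\[
 [x_kx_0]\ (1\le k\le5),\qquad [a_j],\,[b_j]\ (1\le j\le s),\qquad
 [c_0],\qquad [x_0z_s].
\]
Write $[w]$ for the last column of $B$. The rows of $B(p)$ of types II
and III are
\[
 [x_k\ell]\ (\ell\ne x_0),\qquad [c_j'],\,[c_j]\ (1\le j\le s),\qquad
 [w]-[c_s].
\]
A dependence among the columns outside $I$ can thus involve only the
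columns of $U_0$, and so it is trivial.

Apply Theorem~\ref{thm:lifting} at $p$ and restrict to $\Pi$. By
Lemma~\ref{lem:generators}, $t^h$ lies in an ideal generated by lifts of
\begin{equation}\label{eq:generators}
 x_1,\ldots,x_5,\qquad y_j-y_{j-1}y_i,\quad z_j-z_{j-1}z_i
 \quad(1\le j\le s),\qquad y_0z_0,\qquad z_s.
\end{equation}
The first $2s+5$ functions have independent differentials. They define
the surface $y_j=y^{e_j}$, $z_j=z^{e_j}$ in $x_1=\cdots=x_5=0$, with
coordinates $y=y_0$ and $z=z_0$. The quotient by their lifts is
therefore a regular local ring with parameters $t,y,z$. Modulo $t$, the
last two generators become $yz$ and $z^e$ in this ring.
Lemma~\ref{lem:multiplicity} gives $h\ge e$. \qed

\subsection{Proof of Theorem~\ref{thm:factor}}

Let $B=[A(x)\mid U]$, with $A(x)$ as in Section~\ref{sec:overview} and
$U$ a generic $n\times(n-4)$ matrix. Its kernel is generated by
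$v=(x,0)$. Its vector of minors is thus $g_nv$ for a form $g_n$ of
degree $n-1$. Deleting the first column shows that $\dc(x_1g_n)=n$.

For $x\ne0$, the columns of $U$ are arbitrary vectors in the
$(n-4)$-dimensional space $\coker A(x)$. As in
Proposition~\ref{prop:seeds}, the triple is admissible of level $n-4$.
Suppose that $\dc_h(g_n)\le(n-4)^2/2$ for some $h$. Apply
Theorem~\ref{thm:lifting} and Lemma~\ref{lem:generators} at a point
where $x=0$ and $U$ has independent columns. Then $t^h$ lies in an
ideal generated by lifts of $x_1,\ldots,x_5$. But the quotient by such
an ideal is a regular local ring in which $t\ne0$, a contradiction.
\qed

\section{Boundary components}\label{sec:components}

We show that the presentation $B$ moves with $f$ in a family of
codimension one in $\overline{\Orb_n}$. Let $N=n^2$, and let
$\mathcal P$ be the $n^4$-dimensional space of $n\times n$ matrices of
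linear forms. Write $T_j$ for the space of forms of degree $j$. Define
\[
 \Gamma=\overline{\{(P,\tau,F)\in\mathcal P\times\C\times T_n:
 \tau\ne0,\ \det P=\tau F\}},\qquad E=\Gamma\cap\{\tau=0\}.
\]
The variety $\Gamma$ is irreducible of dimension $n^4+1$, so $E$ has
pure dimension $n^4$. The last coordinate always lies in
$\overline{\Orb_n}$. A seed with form $f$ gives a point
$\gamma_0=(M_0,0,f)$ of $E$, the limit of
$(M_t,t^e,t^{-e}\det M_t)$. Neighborhoods in this section are taken in
the complex topology.

\subsection{Deformation of the presentation}

\begin{lemma}\label{lem:family}
For $\gamma=(P,\tau,F)\in\Gamma$ near $\gamma_0$, there are vectors
$u_\gamma\in T_\delta^n$ and $w_\gamma\in T_{\delta+1}^n$, holomorphic
in $\gamma$ and equal to $\widehat u_0$ and $w_0$ at $\gamma_0$, such
that $B_\gamma=[P\mid w_\gamma]$, $v_\gamma=(u_\gamma,-\tau)$, and $F$
are admissible of level $q=n-r+1$.
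\end{lemma}

\begin{proof}
We first check that $\ker\adj(M_0)=\im M_0$. By~\eqref{eq:seed}, the
adjugate induces a map $C\to R_0^n$. This map is nonzero, because the
adjugate is a nonzero matrix of degree $n-1<\deg f$. It is then
injective, as $C$ is torsion-free of rank one. A vector killed by the
adjugate is thus of the form $M_0z+\lambda w_0$. Applying the adjugate
gives $\lambda f\widehat u_0=0$, so $\lambda=0$.

Consider the linear equations
\[
 Pu'=\tau w',\qquad \adj(P)w'=Fu',\qquad
 (u',w')\in T_\delta^n\oplus T_{\delta+1}^n.
\]
For $\tau\ne0$ the first implies the second, and the solution space has
dimension $n\dim T_\delta$. At $\gamma_0$, the kernel of $M_0$ is
generated by $\widehat u_0$. The solutions are therefore
$u'=\lambda\widehat u_0$ and $w'\in\lambda w_0+M_0T_\delta^n$ with
$\lambda\in\C$. They form a space of the same dimension. By
semicontinuity the solution spaces form a vector bundle near
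$\gamma_0$. Choose a section $(u_\gamma,w_\gamma)$ through
$(\widehat u_0,w_0)$. The vector of minors of $B_\gamma$ is then
$Fv_\gamma$.

Condition (A1) persists by semicontinuity of the dimension of
$\PP(\Sigma_\gamma)$. Condition (A3) persists by the implicit function
theorem applied to $Y$ in~\eqref{eq:local}. For (A2), take a general
linear $\PP^4$. It misses $\PP(\Sigma)$ and meets $\PP(Z)$ transversely
in finitely many points of corank two. For nearby $\gamma$, it misses
$\PP(\Sigma_\gamma)$, and its intersection with $\PP(Z_\gamma)$
consists of one point near each original point. Every component of
$\PP(Z_\gamma)$ has codimension four and so contains one of these
points. The original points are joined by paths in the connected
manifold of good points of corank two. These compact paths persist
under a small perturbation, again by the implicit function theorem.
All the new points thus lie in one connected component of the smooth
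locus, and $Z_\gamma$ is irreducible.
\end{proof}

For fixed $h$ and $m$, the condition $\dc_h(F)\le m$ is constructible,
since the matrix in~\eqref{eq:approximation} may be truncated modulo
$t^{h+1}$. So if a lower bound on $\dc_h$ holds on a nonempty open
subset of a component of $E$, it holds at the general point of the
image of that component.

\begin{proposition}\label{prop:component}
Suppose $q^2\ge2n$. Let $E_0$ be a component of $E$ through $\gamma_0$,
and let $\mathcal D$ be the closure of its image in $T_n$. Then
$\mathcal D$ is a component of the determinant boundary. Its general
point $F$ is concise and satisfies $\dc(F)>q^2/2$.
\end{proposition}

\begin{proof}
For $\gamma\in E$ near $\gamma_0$, the vector $v_\gamma$ vanishes at
the origin. Theorem~\ref{thm:lifting} gives $\dc(F)>q^2/2\ge n$. The
same holds at the general point of $\mathcal D$, so $\mathcal D$ lies
in the boundary.

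Let $\gamma=(P,0,f)$ be a point near $\gamma_0$ with the same form $f$,
and put $C'=\coker B_\gamma$. By Lemma~\ref{lem:module}, the module
$C'$ is isomorphic at the origin to $C$ or $C^*$. Let $\m$ be the ideal
of the origin. Since $w_\gamma$ has degree at least two, the columns of
$P$ span the kernel of
\[
 T_1\otimes C'/\m C'\longrightarrow\m C'/\m^2C'.
\]
Thus $P$ lies in one of at most two orbits of constant row and column
operations. Each has dimension at most $2n^2-1$. The fiber of
$E_0\to\mathcal D$ has at most this dimension at $\gamma_0$, and
therefore
\[
 \dim\mathcal D\ge n^4-2n^2+1=\dim\Orb_n-1.
\]
So $\mathcal D$ is a boundary component.

A nonconcise form is unchanged by composition with some singular
projection. Every nonconcise point of $\overline{\Orb_n}$ hence lies in
the closure $\mathcal D_0$ of $\{\det_n\circ L:L\text{ singular}\}$.
This is an irreducible subset of the boundary, and its general point
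has $\dc=n$. If the general point of $\mathcal D$ were not concise, we
would have $\mathcal D=\mathcal D_0$, contrary to the first paragraph.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:component}}

The last assertion is Proposition~\ref{prop:component} for the
five-variable seed. For the seed of Section~\ref{subsec:chain}, we must
find a component $E_0$ through $\gamma_0$ on an open subset of which
$\dc_{e-1}(F)>q^2/2$.

Use $\Pi$, $p$, and $I$ from Section~\ref{subsec:main-proof}, and work
near $(\gamma_0,p)$ in $\Gamma\times\Pi$. There the columns of
$B_\gamma$ outside $I$ remain independent, so the entries of $v_\gamma$
indexed by $I$ generate the others. These entries are perturbations
of~\eqref{eq:generators}. The first $2s+5$ define a bidisc varying with
$\gamma$. The last two restrict to functions $\phi_\gamma,\psi_\gamma$
on it, equal to $yz,z^e$ at $\gamma_0$. By the Morse lemma with
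parameters, we may choose the coordinates so that
\[
 \phi_\gamma=yz-\theta(\gamma),
\]
where $\theta$ is holomorphic and $\theta(\gamma_0)=0$.

When $\tau\ne0$, the two functions have no common zero, because $-\tau$
is an entry of $v_\gamma$. Such $\gamma$ are dense in $\Gamma$. An
isolated common zero of two holomorphic functions of two variables
persists under perturbation. Hence $\phi_\gamma$ and $\psi_\gamma$
never have an isolated common zero.

Now suppose that $\theta(\gamma)=0$. By Rouch\'e's theorem,
$\psi_\gamma(0,z)$ has exactly $e$ zeros near the origin, counted with
multiplicity. A zero with $z\ne0$ would be an isolated common zero, so
$\psi_\gamma(0,z)$ is a unit times $z^e$. The origin is then a common
zero. It cannot be isolated, so $\psi_\gamma(y,0)$ vanishes
identically. It follows that $\tau=0$ and that
\[
 \psi_\gamma\equiv(\text{unit})\cdot z^e\pmod{yz}.
\]
After an invertible change of generators, the pair is again $yz,z^e$.
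Apply Theorem~\ref{thm:lifting} to $(B_\gamma,v_\gamma,F)$ at the
center of the bidisc, and complete the local ring.
Lemmas~\ref{lem:generators} and~\ref{lem:multiplicity} then give
$\dc_{e-1}(F)>q^2/2$, exactly as in Section~\ref{subsec:main-proof}.

The analytic set $\{\theta=0\}$ has dimension at least $n^4$ at
$\gamma_0$, and we have shown that it lies in $E$. It therefore
contains a nonempty open subset of some component $E_0$ through
$\gamma_0$. Proposition~\ref{prop:component} and~\eqref{eq:q} finish
the proof. \qed

\section{Open questions}\label{sec:questions}

The main remaining problem is whether $\dc$ can be superpolynomial in
$\bdc$. We have not proved even a superquadratic gap. The cycle in
Theorem~\ref{thm:kernel} has dimension at most the number of variables,
so that argument cannot pass $n^2/2$. Theorem~\ref{thm:kernel} is,
however, the only point at which the size of the approximation enters.
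A stronger size bound under its hypotheses would carry over to all
three theorems, with the same range of orders.

We determine the exact threshold order only for the explicit forms
$f_{n,e}$. It is open whether the general point of the component in
Theorem~\ref{thm:component} also has $\dc_e=n$. We also do not know
whether a quadratic gap can persist to order $2^{\omega(n)}$.

\end{document}
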